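\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\VHC}{VHC}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\inv}{inv}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\bq}{\mathbf q}

\begin{document}
\title{Troupes, Shuffles, and Deformed Cumulants}
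\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant proved that when free cumulants count the trees in a troupe, the corresponding classical cumulants count their decreasing labelings. Defant and Lee extended this to Boolean cumulants and to several variables. We show that the classical, free, and Boolean statements are three cases of one formula. Every assignment of weights to the shuffles of two sets defines a family of multivariate cumulants, and these cumulants count the decreasing trees of a troupe with one shuffle weight for each vertex. In one variable, this gives hook length formulas for Nica's $q$-cumulants, for the high-temperature cumulants of Benaych-Georges, Cuenca, and Gorin, and for finite free cumulants.

We also prove a converse: up to an unavoidable symmetry, the formula characterizes weighted troupes. We then determine exactly which cumulants defined by weighted sums over set partitions can be computed from troupes. Finally, we refine Defant's VHC Cumulant Formula so that it separates the contributions of individual permutations. As a consequence, a single cumulant records the number of preimages of every permutation of a given length under the stack-sorting map.
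\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

The same moments can be encoded by many sequences of cumulants, each suited to a different way of adding random variables. For the moments $-1,0,0,\ldots$, the negative of the $n^\text{th}$ free cumulant is the number of binary plane trees with $n-1$ vertices, and the negative of the $n^\text{th}$ classical cumulant is the number of decreasing labelings of those trees. Defant \cite[Theorem~6.1]{Defant} showed that the same relationship holds for every \emph{troupe}, which is a family of trees closed under a certain insertion operation and its inverse. The strongest form of this theorem that we know is due to Defant and Lee \cite[Theorem~4.1]{DefantLee}. It allows \emph{weighted troupes} and multivariate cumulants, and it adds that the Boolean cumulants count the trees in which no vertex has two children. Its proof treats the classical and free cases separately, starting from two conversion formulas in \cite{AHLV}.

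There are several other important families of cumulants. Nica's $q$-cumulants \cite{Nica} and the $\gamma$-cumulants of high-temperature random matrix theory \cite{BCG} interpolate between the classical and free ones, while finite free cumulants \cite{AP,Marcus} are attached to polynomials of degree $d$. Each of these families $(\alpha_n)_{n\geq1}$ is related to the moments by an equation of the form
\begin{equation}\label{Eq:Omega}
m_n=[z^0]\Big(D_\omega+\sum_{j\geq1}\alpha_jz^{j-1}\Big)^n1,
\end{equation}
where $D_\omega1=0$ and $D_\omega z^h=\omega_hz^{h-1}$ for $h\geq 1$. The three families correspond to $\omega_h=1+q+\cdots+q^{h-1}$, to $\omega_h=h+\gamma$, and to $\omega_h=1-h/d$. We will prove that if the negatives of the free cumulants count a troupe $\mathbf T$, then for \emph{every} sequence $\omega$ of invertible scalars,
\begin{equation}\label{Eq:IntroHook}
-\alpha_n=\sum_{T\in\mathbf T_{n-1}}\prod_{v\in T}\frac{1}{\omega_{h_v}}.
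\end{equation}
Here, $\mathbf T_{n-1}$ is the set of trees in $\mathbf T$ with $n-1$ vertices, and $h_v$ is the size of the subtree rooted at $v$. Defant's theorem is the case $\omega_h=h$.

Equation \eqref{Eq:IntroHook} is a specialization of our main result, the Shuffle Troupe Formula (Theorem~\ref{Thm:Main}). Assign an arbitrary weight $W(L,R)$ to each pair of disjoint nonempty finite sets of positive integers. These weights determine a moment-cumulant formula, and hence multivariate cumulants $k^W$. For a weighted troupe $\tau$, consider the identities
\[
-k^W(X)=\sum_{\T}\tau(\T)\prod_vW(L_v,R_v).
\]
The sum ranges over decreasing binary plane trees on $X\setminus\{\max X\}$, the product ranges over vertices with two children, and $L_v$ and $R_v$ are the label sets of the two subtrees of $v$. We prove that if these identities hold for one choice of $W$, then they hold for all choices. The theorem of Defant and Lee consists of three particular choices. Our proof compares two recurrences and uses no earlier conversion formula.

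\medskip

We next ask how far the hypotheses can be relaxed. On the side of trees, they cannot be relaxed at all. Once we identify trees that differ only in whether an only child is a left or a right child, the functions $\tau$ satisfying the formula for all $W$ are exactly the weighted troupes (Theorem~\ref{Thm:Converse}). No such converse holds if one uses only classical, free, and Boolean cumulants. On the side of cumulants, one can go further by giving up the product form of the tree weights. Cumulants defined by a weighted sum over set partitions can be computed from troupes if and only if the weight is multiplicative under concatenation of partitions (Theorem~\ref{Thm:Classification}). This class includes the monotone cumulants.

The other main results of \cite{Defant} are three formulas that convert free cumulants into classical cumulants. The first, called the VHC Cumulant Formula, is a sum over the valid hook configurations of all permutations in $S_{n-1}$. We refine it by attaching a separate variable to each possible inversion (Theorem~\ref{Thm:VHC}). The contribution of each permutation then becomes a coefficient of a cumulant. We also obtain $q$-analogues of the other two formulas.

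Some of our ingredients come from earlier work. Weighted troupes and their factorization into branches are taken from \cite{DefantLee}. Our weights on set partitions are modeled on Nica's left-reduced crossings \cite{Nica}. Deriving hook length formulas by splitting a binary tree at its root and shuffling the labels is a known method; see \cite{BjornerWachs,HNT}.

\subsection{Outline}
Section~\ref{Sec:Trees} reviews weighted troupes, and Section~\ref{Sec:Cumulants} defines the cumulants $k^W$. Section~\ref{Sec:Main} proves the Shuffle Troupe Formula, its converse, and the classification theorem. Section~\ref{Sec:Hooks} derives \eqref{Eq:IntroHook} and applies it to finite free cumulants. Section~\ref{Sec:VHC} concerns valid hook configurations and stack-sorting. Section~\ref{Sec:Conclusion} lists open problems.

\subsection{Notation and Terminology}
\begin{itemize}
\item We work over a nonzero commutative ring $\K$. The letters $A,B,C,L,R,U,X$ denote finite sets of positive integers, and $[n]=\{1,\ldots,n\}$. We write $L<R$ if $i<j$ for all $i\in L$ and $j\in R$, and we abbreviate $U\cup\{p\}$ as $U\cup p$.
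\item Let $\Pi(X)$ be the set of partitions of $X$, and let $\Int(X)$ be the set of partitions of $X$ into intervals of $X$. The empty set has one partition. For a function $f$ on nonempty sets and a partition $\rho$, let $f_\rho=\prod_{B\in\rho}f(B)$.
\item A partition of a nonempty set $X$ is \dfn{irreducible} if no nonempty proper initial segment of $X$ is a union of blocks. Every partition is uniquely a union of irreducible partitions of consecutive intervals, called its \dfn{components}. Let $\Irr(X)$ be the set of irreducible partitions of $X$ \emph{with no singleton blocks}.
\item Let $S_n$ be the set of permutations of $[n]$, written as words, and let $\inv(\pi)$ be the number of inversions of $\pi$. Let $[h]_q=1+q+\cdots+q^{h-1}$ and $[h]_q!=[1]_q\cdots[h]_q$.
\end{itemize}

\section{Trees and Weighted Troupes}\label{Sec:Trees}

A \dfn{binary plane tree} is a rooted tree, possibly empty, in which each vertex has at most one left child and at most one right child. Let $\mathsf{BPT}_n$ be the set of such trees with $n$ vertices. A labeling by distinct positive integers is \dfn{decreasing} if each child has a smaller label than its parent. We identify vertices with their labels, and we call the underlying unlabeled tree the \dfn{shape}.

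For nonempty $X$, let $\mathsf D(X)$ be the set of decreasing binary plane trees with vertex set $X\setminus\{\max X\}$. The number $\max X$ is the \dfn{cap} of such a tree. It is part of the data of the tree, and we picture it as the parent of the root, although it is not a vertex. Thus, $\mathsf D(\{i\})$ consists of one empty tree $\varepsilon_i$. Unless we say otherwise, a \emph{tree} is an element of some set $\mathsf D(X)$.

Let $L_v$ and $R_v$ be the vertex sets of the left and right subtrees of a vertex $v$. The \dfn{hook length} of $v$ is $h_v=1+|L_v|+|R_v|$. A vertex with two children is a \dfn{fork}, and a nonempty tree with no forks is a \dfn{branch}. A \dfn{Motzkin tree} is a nonempty tree in which every only child is a left child. The \dfn{postorder reading} $\mathcal P(\T)$ is obtained by recursively reading the left subtree, then the right subtree, and then the root. The \dfn{in-order reading} $\mathcal I(\T)$ places the root between the two subtrees instead.

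Let $\T_1\in\mathsf D(X_1)$ and $\T_2\in\mathsf D(X_2)$ be nonempty, where $X_1\cap X_2=\emptyset$, and let $p=\max X_2$. Suppose $v$ is a vertex of $\T_1$ that is smaller than $p$ and whose parent (possibly the cap) is larger than $p$. Put a new vertex $p$ in the position of $v$, make $v$ its left child, and make $\T_2$ its right subtree. The result is the \dfn{insertion} $\nabla_v(\T_1,\T_2)\in\mathsf D(X_1\cup X_2)$.

\begin{definition}
A \dfn{weighted troupe} is a function $\tau$ from trees to $\K$ such that
\[\tau(\nabla_v(\T_1,\T_2))=\tau(\T_1)\tau(\T_2)\]
whenever the insertion is defined. Its values on empty trees are unrestricted.
\end{definition}

\begin{example}\label{Exam:Troupes}
Let $\mathbf T$ be a troupe of colored trees, and let $f_1,\ldots,f_r$ be insertion-additive statistics, in the sense of \cite{Defant}. We obtain a weighted troupe by letting $\tau(\T)$ be the sum of $x_1^{f_1(T)}\cdots x_r^{f_r(T)}$ over all $T\in\mathbf T$ that are colorings of the shape of $\T$. A weighted troupe in the sense of \cite{DefantLee} gives one in our sense after we fix colors $i_1,i_2,\ldots$ and give each vertex or cap $j$ the color $i_j$.
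\end{example}

We now recall the factorization in \cite[Section~3]{DefantLee}. Let $\T\in\mathsf D(X)$ be nonempty. Walk from its root down to a leaf, moving left at every fork. The set $V(\T)$ of vertices on this path that are not forks is the \dfn{spine} of $\T$. If $p$ is the cap, let $B_p=V(\T)\cup p$. If $p$ is a fork, let $B_p$ consist of $p$ and the spine of the right subtree of $p$. The sets $B_p$ form a partition $\rho(\T)$ of $X$. Suppressing the forks along the corresponding path turns $B_p$ into a branch $\T^p\in\mathsf D(B_p)$, in which each nonleaf vertex has its child on the same side as in $\T$. These branches are the \dfn{insertion factors} of $\T$.

The insertion factors of $\nabla_v(\T_1,\T_2)$ are those of $\T_1$ together with those of $\T_2$, and every tree with a fork is an insertion. Therefore, $\tau$ is a weighted troupe if and only if
\begin{equation}\label{Eq:Factor}
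\tau(\T)=\prod_p\tau(\T^p)
\end{equation}
for every nonempty tree $\T$. In particular, a weighted troupe can be prescribed freely on branches and empty trees.

For any function $\tau$ on trees and any Motzkin tree $\M$, let $\overline\tau(\M)$ be the sum of $\tau(\T)$ over all trees $\T$ that become $\M$ when every only child is moved to the left. Put $\overline\tau(\varepsilon_i)=\tau(\varepsilon_i)$, and let $\overline\tau$ vanish on all remaining trees. If $\tau$ is a weighted troupe, then \eqref{Eq:Factor} gives
\begin{equation}\label{Eq:Beta}
\overline\tau(\M)=\beta_{\rho(\M)},\qquad\text{where}\qquad\beta(X)=\sum_{\text{branches }\T\in\mathsf D(X)}\tau(\T).
\end{equation}
Note that $\beta$ vanishes on singletons.

\section{Shuffle Weights and Their Cumulants}\label{Sec:Cumulants}

A \dfn{moment function} is a function $m$ from nonempty finite sets of positive integers to $\K$. For example, elements $a_1,a_2,\ldots$ of a noncommutative probability space $(\mathcal A,\varphi)$ define the moment function $m(\{i_1<\cdots<i_n\})=\varphi(a_{i_1}\cdots a_{i_n})$. We say $m$ is \dfn{centered} if it vanishes on singletons. We identify a moment sequence $(m_n)_{n\geq1}$ with the function $X\mapsto m_{|X|}$.

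\begin{definition}\label{Def:W}
A \dfn{shuffle weight} is a function $W$ that assigns an element of $\K$ to each ordered pair of disjoint finite sets of positive integers and satisfies $W(L,\emptyset)=W(\emptyset,R)=1$. For a block $B$ of a partition $\rho$, let
\[L_\rho(B)=\{i: i<\max B\text{ and }i\text{ lies in a block }B'\in\rho\text{ with }\max B'>\max B\}.\]
The weights of a partition and of a tree are
\[W(\rho)=\prod_{B\in\rho}W\big(L_\rho(B),B\setminus\{\max B\}\big)\qquad\text{and}\qquad W(\T)=\prod_{v\in\T}W(L_v,R_v).\]
The \dfn{$W$-cumulants} $k^W(X)$ of a moment function $m$ are defined by
\begin{equation}\label{Eq:MC}
m(X)=\sum_{\rho\in\Pi(X)}W(\rho)k^W_\rho.
\end{equation}
\end{definition}

Since the one-block partition has weight $1$, the functions $m$ and $k^W$ determine each other. Only the forks of $\T$ contribute to $W(\T)$.

\begin{example}[Inversions]\label{Exam:q}
Choose $q_{i,j}\in\K$ for all $i>j$, and let
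\[W_\bq(L,R)=\prod_{i\in L,\ j\in R,\ i>j}q_{i,j}.\]
For a permutation $\pi$, let $\bq^\pi$ be the product of $q_{i,j}$ over all $i>j$ such that $i$ precedes $j$ in $\pi$. In a decreasing tree, a vertex $i$ precedes a smaller vertex $j$ in postorder exactly when $i\in L_v$ and $j\in R_v$ for some fork $v$, and this fork is unique. Hence,
\begin{equation}\label{Eq:Inv}
W_\bq(\T)=\bq^{\mathcal P(\T)}.
\end{equation}
When all $q_{i,j}$ equal $q$, we write $W_q$. The exponent of $q$ in $W_q(\rho)$ counts the quadruples $j<i<\max B<\max B'$ with $B,B'\in\rho$, $j\in B$, and $i\in B'$. This is the mirror image of Nica's left-reduced number of crossings \cite{Nica}. It is zero exactly when $\rho$ is noncrossing.
\end{example}

\begin{example}[Classical, Free, and Boolean Cumulants]\label{Exam:Three}
For $q=1$, all partitions and trees have weight $1$, and \eqref{Eq:MC} defines the classical cumulants $c(X)$. For $q=0$, it defines the free cumulants $\kappa(X)$. In this case, $W_0(\T)$ is $1$ if $\mathcal P(\T)$ is increasing and is $0$ otherwise, so exactly one labeling of each shape survives.

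Now suppose $W(L,R)=0$ whenever $L$ and $R$ are nonempty. The surviving partitions without singletons are interval partitions, so the $W$-cumulants of a centered moment function are its Boolean cumulants. The surviving nonempty trees are the branches.
\end{example}

\begin{lemma}\label{Lem:Partitions}
Let $W$ be a shuffle weight, and let $\rho\in\Pi(X)$, where $X\neq\emptyset$.
\begin{enumerate}[(a)]
\item The partition $\rho$ is irreducible if and only if $L_\rho(B)\neq\emptyset$ for every block $B$ that does not contain $\max X$.
\item Deleting a singleton block, or the block with the smallest maximum, does not change $L_\rho(B)$ for any other block $B$.
\item The weight $W(\rho)$ is the product of the weights of the components of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $L_\rho(B)$ is empty exactly when $\{i\in X:i\leq\max B\}$ is a union of blocks. Every nonempty initial segment that is a union of blocks ends at the maximum of a block, so (a) follows. A block $B'$ meets $L_\rho(B)$ only if $\min B'<\max B<\max B'$. Such a block is not a singleton, does not have the smallest maximum, and lies in the same component as $B$. This proves (b) and (c).
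\end{proof}

Let us group the partitions in \eqref{Eq:MC} according to the union $A$ of their singleton blocks and the components of what remains. Parts (b) and (c) give
\begin{equation}\label{Eq:Components}
m(X)=\sum_{A\subseteq X}\ \prod_{i\in A}k^W(\{i\})\sum_{\iota\in\Int(X\setminus A)}\ \prod_{C\in\iota}\ \sum_{\rho\in\Irr(C)}W(\rho)k^W_\rho.
\end{equation}

\section{Troupes and Cumulants}\label{Sec:Main}

\subsection{The Shuffle Troupe Formula}
Given a weighted troupe $\tau$, define $\beta$ by \eqref{Eq:Beta}, and let
\begin{equation}\label{Eq:mtau}
m_\tau(X)=\sum_{A\subseteq X}\ \prod_{i\in A}(-\tau(\varepsilon_i))\sum_{\iota\in\Int(X\setminus A)}(-\beta)_\iota.
\end{equation}
This definition involves no shuffle weight. When $\tau$ vanishes on empty trees, it says that $-\beta$ gives the Boolean cumulants of $m_\tau$.

Every moment function has the form $m_\tau$. Indeed, $m_\tau(\{i\})=-\tau(\varepsilon_i)$, and for $|X|\geq2$, the quantity $m_\tau(X)+\beta(X)$ involves only proper subsets of $X$. We can therefore solve for $\beta$ recursively, and we can take $\tau$ to be supported on Motzkin trees and empty trees.

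\begin{theorem}[Shuffle Troupe Formula]\label{Thm:Main}
Let $\tau$ be a weighted troupe. For every shuffle weight $W$, the $W$-cumulants of $m_\tau$ satisfy
\begin{equation}\label{Eq:Main}
-k^W(X)=\sum_{\T\in\mathsf D(X)}W(\T)\tau(\T)\qquad\text{for all nonempty }X.
\end{equation}
Consequently, a moment function that satisfies \eqref{Eq:Main} for one shuffle weight equals $m_\tau$ and satisfies \eqref{Eq:Main} for every shuffle weight.
\end{theorem}

\begin{proof}
Fix $W$, let $g(X)$ be the right-hand side of \eqref{Eq:Main}, and put $k=-g$. We must show that the moment function with $W$-cumulants $k$ is $m_\tau$. We have $k(\{i\})=-\tau(\varepsilon_i)$. By \eqref{Eq:Components} and \eqref{Eq:mtau}, it suffices to prove that
\begin{equation}\label{Eq:Goal}
-\sum_{\rho\in\Irr(C)}W(\rho)k_\rho=\beta(C)\qquad\text{whenever }|C|\geq2.
\end{equation}

We prove a more general identity. Suppose that $U<C$, that $C\neq\emptyset$, and that $|U\cup C|\geq2$. Define
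\[F(U,C)=-\sum_{\substack{\rho\in\Irr(U\cup C)\\ \max B\in C\text{ for all }B\in\rho}}W(\rho)k_\rho\]
and
\[G(U,C)=\sum_{\M}W(\M)\,\beta\big(V(\M)\cup C\big)\prod_{\text{forks }v\text{ of }\M}\beta(B_v).\]
The second sum ranges over decreasing Motzkin trees with vertex set $U$; their caps play no role. If $U=\emptyset$, we instead use the empty tree with its empty spine, so $G(\emptyset,C)=\beta(C)$. We claim that $F(U,C)=G(U,C)$. The case $U=\emptyset$ is \eqref{Eq:Goal}.

We use induction on $|C|$. If $C=\{p\}$, then only the one-block partition contributes to $F(U,C)$. Moving an only child to the other side does not change $W(\T)$, so \eqref{Eq:Beta} yields
\begin{equation}\label{Eq:Base}
F(U,\{p\})=g(U\cup p)=G(U,\{p\}).
\end{equation}

Now suppose $U<\{p\}<C$ and $C\neq\emptyset$. Consider a partition $\rho$ that contributes to $F(U,C\cup p)$. Those in which $p$ is not the maximum of its block are exactly the partitions that contribute to $F(U\cup p,C)$. In any other $\rho$, the block of $p$ has the form $B=R\cup p$ with $R\subseteq U$. This block has the smallest maximum, and $L_\rho(B)$ is the set $L=U\setminus R$. By Lemma~\ref{Lem:Partitions}, a partition of this form lies in $\Irr(U\cup p\cup C)$ if and only if $L$ and $R$ are nonempty and $\rho\setminus\{B\}\in\Irr(L\cup C)$. The same lemma gives $W(\rho)=W(L,R)W(\rho\setminus\{B\})$. Therefore,
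\begin{equation}\label{Eq:F}
F(U,C\cup p)=F(U\cup p,C)-\sum_{\substack{L\sqcup R=U\\ L,R\neq\emptyset}}W(L,R)F(L,C)g(R\cup p).
\end{equation}

Next, consider a tree $\M$ that contributes to $G(U\cup p,C)$. Its root is $p$. If $p$ is not a fork, then deleting it leaves an arbitrary Motzkin tree $\M'$ on $U$ (or the empty tree), and $V(\M)=V(\M')\cup p$. These trees contribute $G(U,C\cup p)$. If $p$ is a fork, then its subtrees $\M_L$ and $\M_R$ are arbitrary Motzkin trees on nonempty sets $L$ and $R$ with $L\sqcup R=U$. In this case,
\[V(\M)=V(\M_L),\qquad B_p=V(\M_R)\cup p,\qquad W(\M)=W(L,R)W(\M_L)W(\M_R).\]
For fixed $L$ and $R$, these trees contribute $W(L,R)G(L,C)G(R,\{p\})$. Using \eqref{Eq:Base}, we obtain
\begin{equation}\label{Eq:G}
G(U,C\cup p)=G(U\cup p,C)-\sum_{\substack{L\sqcup R=U\\ L,R\neq\emptyset}}W(L,R)G(L,C)g(R\cup p).
\end{equation}
The right-hand sides of \eqref{Eq:F} and \eqref{Eq:G} agree by induction. This proves the claim, and hence \eqref{Eq:Main}. The last assertion of the theorem holds because $W$-cumulants determine moments.
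\end{proof}

Applying Theorem~\ref{Thm:Main} to the weighted troupes in Example~\ref{Exam:Troupes} and the three weights in Example~\ref{Exam:Three} recovers \cite[Theorem~6.1]{Defant} and \cite[Theorem~4.1]{DefantLee}.

\begin{example}
Let $m$ be centered, with Boolean cumulants $b=-\beta$. There are three Motzkin trees in $\mathsf D([4])$: one branch and two trees in which $3$ is a fork. Omitting braces and commas from sets, we find that
\[k^W(1234)=b(1234)-W(1,2)\,b(14)b(23)-W(2,1)\,b(24)b(13).\]
\end{example}

\subsection{A Characterization of Troupes}
The right-hand side of \eqref{Eq:Main} does not change when $\tau$ is replaced by $\overline\tau$, so the formula can only constrain $\overline\tau$. It turns out to force $\overline\tau$ to be a weighted troupe.

\begin{theorem}\label{Thm:Converse}
Let $\tau$ be any function from trees to $\K$. There is a moment function that satisfies \eqref{Eq:Main} for every shuffle weight $W$ if and only if $\overline\tau$ is a weighted troupe.
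\end{theorem}

\begin{proof}
If $\overline\tau$ is a weighted troupe, apply Theorem~\ref{Thm:Main} to it. Conversely, suppose $m$ satisfies \eqref{Eq:Main} for all $W$. Let $\tau'$ be the weighted troupe that agrees with $\overline\tau$ on branches and empty trees. By \eqref{Eq:Factor}, it is supported on Motzkin trees and empty trees. For the Boolean weight in Example~\ref{Exam:Three}, the functions $\tau$ and $\tau'$ give the same sums in \eqref{Eq:Main}, so $m=m_{\tau'}$. Theorem~\ref{Thm:Main} now implies that
\begin{equation}\label{Eq:Difference}
\sum_{\text{Motzkin }\M\in\mathsf D(X)}W(\M)\big(\overline\tau(\M)-\tau'(\M)\big)=0
\end{equation}
for all $W$ and $X$.

Let $\mathcal E(\M)$ be the set of pairs $(L_v,R_v)$, where $v$ ranges over the forks of $\M$. A Motzkin tree with a given vertex set $U$ is determined by $\mathcal E(\M)$. Indeed, its root $\max U$ is a fork exactly when some pair in $\mathcal E(\M)$ has union $U\setminus\{\max U\}$. In either case we know the vertex sets of the subtrees of the root, and we can continue recursively.

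Suppose $\overline\tau(\M_0)\neq\tau'(\M_0)$ for some $\M_0\in\mathsf D(X)$, and choose $\M_0$ with as few forks as possible. For nonempty $L$ and $R$, let $W(L,R)$ be $1$ if $(L,R)\in\mathcal E(\M_0)$ and $0$ otherwise. Only trees with $\mathcal E(\M)\subseteq\mathcal E(\M_0)$ contribute to \eqref{Eq:Difference}, and all of them other than $\M_0$ have fewer forks. Thus, \eqref{Eq:Difference} has exactly one nonzero term, which is a contradiction. Hence, $\overline\tau=\tau'$.
\end{proof}

In particular, a family of Motzkin shapes satisfies the Shuffle Troupe Formula for all $W$ if and only if it is a troupe.

\begin{remark}
The three weights in Example~\ref{Exam:Three} do not suffice for this converse. Let $\tau$ be the weighted troupe that equals $1$ on Motzkin branches with one or three vertices and $0$ on all other branches and on empty trees. Let $\tau^*(\T)$ be the value of $\tau$ on the mirror image of $\T$. Then $\tau$ and $\tau^*$ give the same classical, free, and Boolean sums, and $\overline{\tau^*}$ agrees with $\tau$ on branches. Consider a Motzkin tree $\M$ whose root has one child, a fork with two vertices in its left subtree and one in its right subtree. We have $\tau(\M)=1$ and $\overline{\tau^*}(\M)=0$, so $\overline{\tau^*}$ is not a weighted troupe.
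\end{remark}

\subsection{Cumulants That Can Be Computed from Troupes}
A \dfn{partition weight} is any function $\lambda$ from set partitions to $\K$ that equals $1$ on one-block partitions. It defines cumulants $k^\lambda$ through the equation $m(X)=\sum_{\rho\in\Pi(X)}\lambda(\rho)k^\lambda_\rho$. As in \cite{DefantLee}, we now restrict to centered moment functions, so partitions with singleton blocks are irrelevant. We say $\lambda$ is \dfn{multiplicative} if, for every partition $\rho$ without singleton blocks, $\lambda(\rho)$ is the product of the values of $\lambda$ on the components of $\rho$.

\begin{lemma}\label{Lem:Image}
The partitions $\rho(\M)$ of the Motzkin trees $\M\in\mathsf D(X)$ are exactly the elements of $\Irr(X)$.
\end{lemma}

\begin{proof}
Spines of nonempty trees are nonempty, so $\rho(\M)$ has no singleton blocks. Let $p$ be a fork, and let $u$ be the leaf in the spine of its left subtree. Then $u<p$, and $u\in B_{p'}$, where $p'$ is the cap or a proper ancestor of $p$. Thus, $u\in L_{\rho(\M)}(B_p)$, and $\rho(\M)$ is irreducible by Lemma~\ref{Lem:Partitions}.

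Conversely, let $\rho\in\Irr(X)$. If $\rho$ has one block, it comes from a branch. Otherwise, let $B$ be the block with the smallest maximum $p$. By Lemma~\ref{Lem:Partitions} and induction, $\rho\setminus\{B\}=\rho(\M')$ for some Motzkin tree $\M'$. Since $L_\rho(B)\neq\emptyset$, this tree has a vertex smaller than $p$. The largest such vertex $v$ has a parent larger than $p$. Inserting the Motzkin branch in $\mathsf D(B)$ at $v$ gives a Motzkin tree with partition $\rho$.
\end{proof}

\begin{theorem}\label{Thm:Classification}
A partition weight $\lambda$ is multiplicative if and only if there is a function $\Omega$ from trees to $\K$ with the following property. For every weighted troupe $\tau$ that vanishes on empty trees, the $\lambda$-cumulants of $m_\tau$ satisfy
\[-k^\lambda(X)=\sum_{\T\in\mathsf D(X)}\Omega(\T)\tau(\T)\qquad\text{for all nonempty }X.\]
\end{theorem}

\begin{proof}
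All set functions in this proof vanish on singletons, and all partitions have no singleton blocks. Each of $m$, its Boolean cumulant function $b$, and $k=k^\lambda$ can be chosen arbitrarily and determines the other two. The maps $f\mapsto f_\rho$ for $\rho\in\Pi(X)$ are linearly independent, as we see by taking $f$ to be the indicator function of the set of blocks of one partition.

Call a transformation $f\mapsto f'$ \emph{irreducible} if there are coefficients $a(\rho)$, equal to $1$ on one-block partitions, such that $f'(X)=\sum_{\rho\in\Irr(X)}a(\rho)f_\rho$ for all $f$ and $X$. If we replace each block of an irreducible partition by an irreducible partition of that block, the result is irreducible. Indeed, a nonempty proper initial segment cuts some block of the first partition, and it then cuts one of the new blocks inside that block. Solving recursively for $f(X)$ therefore shows that the inverse of an irreducible transformation is irreducible.

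We claim that $\lambda$ is multiplicative if and only if $k\mapsto b$ is irreducible. If $\lambda$ is multiplicative, then grouping partitions by their components gives $b(X)=\sum_{\rho\in\Irr(X)}\lambda(\rho)k_\rho$. Conversely, suppose $b(X)=\sum_{\rho\in\Irr(X)}a(\rho)k_\rho$. Substitute this into $m(X)=\sum_{\iota\in\Int(X)}b_\iota$ and compare coefficients. We find that $\lambda(\rho)$ is the product of the values of $a$ on the components of $\rho$, so $\lambda$ is multiplicative.

It remains to show that $\Omega$ exists if and only if $b\mapsto k$ is irreducible. Suppose $\Omega$ exists. Given $b$, take $\tau$ supported on Motzkin trees with $\tau(\M)=(-b)_{\rho(\M)}$. Lemma~\ref{Lem:Image} shows that $k(X)$ is a fixed linear combination of the products $b_\rho$ with $\rho\in\Irr(X)$. The coefficient of $b(X)$ is $1$ because $k(X)=b(X)$ when $b$ vanishes on the proper subsets of $X$. Conversely, suppose $k(X)=\sum_{\rho\in\Irr(X)}a(\rho)b_\rho$. For each $\rho\in\Irr(X)$, use Lemma~\ref{Lem:Image} to choose a Motzkin tree $\M_\rho$ with partition $\rho$. Let $\Omega$ equal $(-1)^{|\rho|-1}a(\rho)$ on the trees that become $\M_\rho$ when every only child is moved to the left, and let it vanish on all remaining trees. By \eqref{Eq:Beta}, this function has the required property.
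\end{proof}

\begin{example}[Monotone Cumulants]
For monotone cumulants \cite{HasebeSaigo}, $\lambda$ vanishes on crossing partitions. On a noncrossing partition $\eta$, it equals $\prod_{B\in\eta}1/n_B$, where $n_B$ counts $B$ and the blocks nested inside it. This weight is multiplicative, so Theorem~\ref{Thm:Classification} applies.

Here a known formula makes $\Omega$ explicit. Let $N_j(\eta)$ be the number of surjections from the set of blocks of $\eta$ to $[j]$ that increase strictly from each block to the blocks nested inside it. By \cite{CEPP}, the monotone cumulants are $\sum_\eta a(\eta)b_\eta$, where $\eta$ ranges over irreducible noncrossing partitions and $a(\eta)=\sum_{j\geq1}(-1)^{j-1}N_j(\eta)/j$. The proof of \cite[Theorem~4.1]{DefantLee} shows that each noncrossing $\eta\in\Irr(X)$ comes from exactly one Motzkin tree with increasing postorder reading. Thus, we may take $\Omega(\T)=(-1)^{|\rho(\T)|-1}a(\rho(\T))$ for nonempty $\T$ with $\mathcal P(\T)$ increasing, and $\Omega(\T)=0$ otherwise.
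\end{example}

\section{Hook Length Formulas}\label{Sec:Hooks}

\subsection{Univariate Cumulants}
Let $\omega_1,\omega_2,\ldots$ be invertible elements of $\K$. Write $\omega_n!=\omega_1\cdots\omega_n$, with $\omega_0!=1$, and let $\binom{\ell+r}{\ell}_\omega=\omega_{\ell+r}!/(\omega_\ell!\,\omega_r!)$. The \dfn{$\omega$-cumulants} of a moment sequence are the elements $\alpha_n$ defined by \eqref{Eq:Omega}, where the power series acts by multiplication. The right-hand side of \eqref{Eq:Omega} is $\omega_{n-1}!\,\alpha_n$ plus a polynomial in $\alpha_1,\ldots,\alpha_{n-1}$ and $\omega_1,\ldots,\omega_{n-1}$. Hence, $\alpha_n$ is well-defined, and it does not depend on $\omega_h$ for $h\geq n$.

\begin{lemma}\label{Lem:Operator}
Let $W$ be a shuffle weight that is invariant under order-preserving relabelings and satisfies
\[\sum_{\substack{L\sqcup R=[\ell+r]\\ |L|=\ell}}W(L,R)=\binom{\ell+r}{\ell}_\omega\qquad\text{for all }\ell,r\geq0.\]
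For every moment sequence, we have $k^W([n])=\omega_{n-1}!\,\alpha_n$.
\end{lemma}

\begin{proof}
By invariance, we can write $k^W(X)=k_{|X|}$. For $U<C$ with $|U|=u$ and $|C|=j$, let $Z_{u,j}$ be the sum of $W(\rho)k^W_\rho$ over all partitions of $U\cup C$ whose blocks have their maxima in $C$. Then $Z_{0,n}=m_n$, while $Z_{0,0}=1$ and $Z_{u,0}=0$ for $u>0$. As in the derivation of \eqref{Eq:F}, we separate the partitions according to whether the smallest element of $C$ is the maximum of its block. This time, $L$ and $R$ may be empty, and we obtain
\[Z_{u,j+1}=Z_{u+1,j}+\sum_{\ell+r=u}\binom{u}{\ell}_\omega Z_{\ell,j}k_{r+1}.\]
The series $Z_j(z)=\sum_uZ_{u,j}z^u/\omega_u!$ therefore satisfy $Z_0=1$ and
\[Z_{j+1}=\Big(D_\omega+\sum_{r\geq0}\frac{k_{r+1}}{\omega_r!}z^r\Big)Z_j.\]
Thus, the elements $k_n/\omega_{n-1}!$ solve \eqref{Eq:Omega}.
\end{proof}

If $\tau(\T)$ depends only on the shape of $\T$, then $m_\tau$ is a moment sequence. Every moment sequence arises in this way, by the recursion preceding Theorem~\ref{Thm:Main}.

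\begin{theorem}[Hook Length Troupe Formula]\label{Thm:Hook}
Let $\tau$ be a weighted troupe that depends only on shapes. For every sequence $\omega$ of invertible elements of $\K$, the $\omega$-cumulants of $m_\tau$ are given by
\[-\alpha_n=\sum_{T\in\mathsf{BPT}_{n-1}}\tau(T)\prod_{v\in T}\frac1{\omega_{h_v}}.\]
\end{theorem}

\begin{proof}
Let $W(L,R)=\binom{|L|+|R|}{|L|}_\omega$ if $L<R$, and let $W(L,R)=0$ otherwise. Lemma~\ref{Lem:Operator} gives $k^W([n])=\omega_{n-1}!\,\alpha_n$. Each shape $T$ has exactly one labeling $\T\in\mathsf D([n])$ with $L_v<R_v$ for all $v$, and its other labelings have weight $0$. For this labeling,
\[W(\T)=\prod_{v}\frac{\omega_{h_v-1}!}{\omega_{|L_v|}!\,\omega_{|R_v|}!}=\frac{\prod_v\omega_{h_v-1}!}{\prod_{v\neq\text{root}}\omega_{h_v}!}=\frac{\omega_{n-1}!}{\prod_v\omega_{h_v}}.\]
Now apply Theorem~\ref{Thm:Main}.
\end{proof}

\begin{example}
The weight $W_q$ satisfies the hypothesis of Lemma~\ref{Lem:Operator} with $\omega_h=[h]_q$. In this case, \eqref{Eq:Omega} is Nica's operator model \cite{Nica}, and we call
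\[c_n^{(q)}=k^{W_q}([n])=[n-1]_q!\,\alpha_n\]
the \dfn{$q$-cumulants}. We have $c_n^{(0)}=\kappa_n$ and $c_n^{(1)}=c_n$. In particular, the case $\omega_h=1$ of Theorem~\ref{Thm:Hook} describes the free cumulants, which proves \eqref{Eq:IntroHook} as stated in the introduction. For $\omega_h=h+\gamma$, equation \eqref{Eq:Omega} is the relation between moments and $\gamma$-cumulants in \cite[Section~3]{BCG}. Thus, the $n^\text{th}$ $\gamma$-cumulant of $m_\tau$ is $-\sum_{T\in\mathsf{BPT}_{n-1}}\tau(T)\prod_v(h_v+\gamma)^{-1}$.
\end{example}

\subsection{Finite Free Cumulants}
Let $P(x)=\prod_{i=1}^d(x-x_i)=\sum_{j=0}^d(-1)^je_jx^{d-j}$ be a complex polynomial. Its moments are $m_n=(x_1^n+\cdots+x_d^n)/d$. Write $(d)_j=d(d-1)\cdots(d-j+1)$. The \dfn{finite free cumulants} of $P$ \cite{AP,Marcus} are defined for $1\leq n\leq d$ by
\[\kappa_n^{(d)}=[z^{n-1}]\left(-\frac{E'(z)}{d\,E(z)}\right),\qquad\text{where}\qquad E(z)=\sum_{j=0}^d\frac{(-d)^je_j}{(d)_j}z^j.\]
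It was observed in \cite{BCG} that these are rescaled $\gamma$-cumulants with $\gamma=-d$. We include a short verification with our normalization.

\begin{lemma}\label{Lem:Finite}
Let $\omega_h=1-h/d$. For $n\leq d$, equation \eqref{Eq:Omega} holds with $\alpha_j=\kappa_j^{(d)}$ for $j\leq d$.
\end{lemma}

\begin{proof}
Let $\Delta f=(f(z)-f(0))/z$, so that $D_\omega f=\Delta f-f'/d$. Put
\[f_n=E\cdot\Big(D_\omega-\frac{E'}{d\,E}\Big)^n1\qquad\text{and}\qquad\mu_n=f_n(0).\]
We must show that $\mu_n=m_n$. Since $E\,\Delta(f/E)=\Delta f-f(0)\Delta E$, we have $f_{n+1}=D_\omega f_n-\mu_n\Delta E$. Hence,
\[f_n=D_\omega^nE-\sum_{j=0}^{n-1}\mu_jD_\omega^{n-1-j}\Delta E.\]
For $1\leq j\leq d$, we have $\omega_{j-1}!\,[z^j]E=(-1)^je_j$. Setting $z=0$ and using $\mu_0=1$, we obtain
\[(-1)^nne_n+\sum_{j=1}^n(-1)^{n-j}e_{n-j}\,d\mu_j=0\qquad(1\leq n\leq d).\]
These are Newton's identities, so $d\mu_n=x_1^n+\cdots+x_d^n$.
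\end{proof}

\begin{corollary}\label{Cor:Finite}
Suppose $x_1+\cdots+x_d=0$. Let $b_n$ and $\kappa_n$ be the Boolean and free cumulants of $(m_n)_{n\geq1}$. For $2\leq n\leq d$, we have
\[-\kappa_n^{(d)}=\sum_T\ \prod_{v\in T}\frac{d}{d-h_v}\prod_{B\in\rho(T)}(-b_{|B|}),\]
where $T$ ranges over the Motzkin shapes with $n-1$ vertices and $\rho(T)$ is computed from any decreasing labeling. If $|x_i|\leq r$ for all $i$, then
\[\big|\kappa_n^{(d)}-\kappa_n\big|\leq\left(\frac{d^n}{(d)_n}-1\right)M_{n-2}\,r^n,\]
where the Motzkin number $M_{n-2}$ is the number of these shapes.
\end{corollary}

\begin{proof}
Only $\omega_1,\ldots,\omega_{d-1}$ affect \eqref{Eq:Omega} when $n\leq d$, so we may replace the later terms by $1$. The formula then follows from Lemma~\ref{Lem:Finite}, Theorem~\ref{Thm:Hook}, and \eqref{Eq:Beta}. The same sum without the factors $d/(d-h_v)$ equals $-\kappa_n$. The $j^\text{th}$ vertex in postorder has hook length at most $j$, so
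\[1\leq\prod_v\frac d{d-h_v}\leq\prod_{j=1}^{n-1}\frac d{d-j}=\frac{d^n}{(d)_n}.\]
The block sizes of $\rho(T)$ sum to $n$, so it remains to check that $|b_j|\leq r^j$. Let $Y=\operatorname{diag}(x_1,\ldots,x_d)$, let $u$ be the vector with all entries $d^{-1/2}$, and let $Q=I-uu^*$. Inserting $I=uu^*+Q$ between consecutive factors in $m_j=u^*Y^ju$ shows that $b_j=u^*Y(QY)^{j-1}u$. The bound follows because $\|Y\|\leq r$ and $\|Q\|\leq1$.
\end{proof}

\section{Valid Hook Configurations and Stack-Sorting}\label{Sec:VHC}

\subsection{The Refined VHC Cumulant Formula}
We recall some definitions from \cite{Defant}. Plot $\pi\in S_{n-1}$ as the set of points $(i,\pi_i)$. For $i<j$ with $\pi_i<\pi_j$, a \dfn{hook} starts at $(i,\pi_i)$, rises to height $\pi_j$, and runs right to end at $(j,\pi_j)$. A \dfn{valid hook configuration} $\HH$ of $\pi$ consists of one hook starting at $(i,\pi_i)$ for each $i$ with $\pi_i>\pi_{i+1}$. No point may lie directly above a hook, and two hooks may meet only where one ends and the other starts. Let $\VHC(\pi)$ be the set of these configurations.

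Each $\HH\in\VHC(\pi)$ determines a partition $\vert\HH\in\Pi([n])$, which has one block for each hook and one more block containing $n$. If a hook ends at $(i,\pi_i)$, then $\pi_i$ belongs to the block of that hook. Otherwise, $\pi_i$ belongs to the block of the lowest hook that passes above $(i,\pi_i)$ without starting there, or to the block of $n$ if there is no such hook.

We need the bijection that underlies Defant's Refined Tree Fertility Formula. It is constructed in \cite[Section~4]{Defant} by iterating the bijection in the proof of \cite[Theorem~3.1]{Defant}.

\begin{theorem}[\cite{Defant}]\label{Thm:Fertility}
Let $n\geq2$ and $\pi\in S_{n-1}$. The trees $\T\in\mathsf D([n])$ with $\mathcal P(\T)=\pi$ are in bijection with the pairs $(\HH,(\T_B)_{B\in\vert\HH})$ in which $\HH\in\VHC(\pi)$ and each $\T_B\in\mathsf D(B)$ has an increasing postorder reading. The tree $\T$ is built from the trees $\T_B$ by successive insertions.
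\end{theorem}

\begin{theorem}[Refined VHC Cumulant Formula]\label{Thm:VHC}
Let $m$ be a moment function with free cumulants $\kappa$, and let $W_\bq$ be as in Example~\ref{Exam:q}. For $n\geq2$,
\[-k^{W_\bq}([n])=\sum_{\pi\in S_{n-1}}\bq^\pi\sum_{\HH\in\VHC(\pi)}(-\kappa)_{\vert\HH}.\]
\end{theorem}

\begin{proof}
Write $m=m_\tau$ for a weighted troupe $\tau$. Theorem~\ref{Thm:Main} with the weight $W_0$ says that $-\kappa(B)$ is the sum of $\tau$ over the trees in $\mathsf D(B)$ with increasing postorder reading. Since $\tau$ is multiplicative under insertion, Theorem~\ref{Thm:Fertility} gives
\[\sum_{\substack{\T\in\mathsf D([n])\\ \mathcal P(\T)=\pi}}\tau(\T)=\sum_{\HH\in\VHC(\pi)}(-\kappa)_{\vert\HH}.\]
Multiply by $\bq^\pi$ and sum over $\pi$. By \eqref{Eq:Inv} and Theorem~\ref{Thm:Main}, the left-hand side becomes $-k^{W_\bq}([n])$.
\end{proof}

Setting every $q_{i,j}$ equal to $1$ gives the VHC Cumulant Formula, which was deduced in \cite{Defant} from results in \cite{DEM,Josuat}. If the $q_{i,j}$ are indeterminates, then the monomials $\bq^\pi$ are distinct, because a permutation is determined by its inversions. We can therefore read off the contribution of each permutation. The next corollary does this for the stack-sorting map, which is given by $s=\mathcal P\circ\mathcal I^{-1}$.

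\begin{corollary}\label{Cor:Fertility}
Let the $q_{i,j}$ be indeterminates, and consider the moment sequence $-1,0,0,\ldots$. For every $\pi\in S_{n-1}$, the coefficient of $\bq^\pi$ in $-k^{W_\bq}([n])$ is $|s^{-1}(\pi)|$. In particular,
\[-c_n^{(q)}=\sum_{\sigma\in S_{n-1}}q^{\inv(s(\sigma))}.\]
\end{corollary}

\begin{proof}
Let $\tau$ be identically $1$. The classical cumulants of $m_\tau$ are $-|\mathsf D([n])|=-(n-1)!$. Hence, $1+\sum_{n\geq1}m_nz^n/n!=\exp(-\sum_{n\geq1}z^n/n)=1-z$, and $m_\tau$ is the given sequence. The result follows from Theorem~\ref{Thm:Main} and \eqref{Eq:Inv}.
\end{proof}

\begin{example}[Uniquely Sorted Permutations]
A permutation is \dfn{uniquely sorted} if it has exactly one preimage under $s$. The uniquely sorted permutations in $S_{2j-1}$ are those with a valid hook configuration $\HH$ such that all blocks of $\vert\HH$ have size $2$, and this configuration is then unique. They are counted by Lassalle's numbers \cite{DEM}. Consider the standard semicircular law, whose only nonzero free cumulant is $\kappa_2=1$. By Theorem~\ref{Thm:VHC}, its $q$-cumulants satisfy
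\[(-1)^{j-1}c_{2j}^{(q)}=\sum_{\substack{\pi\in S_{2j-1}\\ \pi\text{ uniquely sorted}}}q^{\inv(\pi)}.\]
The first three of these $q$-analogues of Lassalle's numbers are $1$, $q$, and $q^2+2q^3+2q^4$.
\end{example}

\subsection{Other Cumulant Conversion Formulas}
We use two facts from \cite[Section~8]{Defant}. There, each $\HH\in\VHC(\pi)$ is assigned a partition $\underline\HH$ that has the same block sizes as $\vert\HH$ and lies in the set $\NC(n)$ of noncrossing partitions of $[n]$. Each $\eta\in\NC(n)$ is assigned a set $\mathcal L(K(\eta))\subseteq S_n$, consisting of the linear extensions of the arc graph of its Kreweras complement. The first fact is that $\HH\mapsto(\underline\HH,\pi^{-1}n)$ is a bijection from the valid hook configurations of permutations $\pi\in S_{n-1}$ to the pairs $(\eta,\sigma)$ with $\sigma\in\mathcal L(K(\eta))$. The second is that the multiset of partitions $\underline\HH$ with $\HH\in\VHC(\pi)$ depends only on the shape $T_\pi$ of $\mathcal I^{-1}(\pi)$.

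\begin{corollary}
Let $\Av_{n-1}(231)$ be the set of $231$-avoiding permutations in $S_{n-1}$. For every moment sequence and every $n\geq2$,
\begin{align*}
-c_n^{(q)}&=\sum_{\eta\in\NC(n)}\Big(\sum_{\sigma\in\mathcal L(K(\eta))}q^{\inv(\sigma)}\Big)(-\kappa)_\eta\\
&=\sum_{\pi\in\Av_{n-1}(231)}\frac{q^{\inv(\pi)}\,[n-1]_q!}{\prod_{v\in T_\pi}[h_v]_q}\sum_{\HH\in\VHC(\pi)}(-\kappa)_{\underline\HH}.
\end{align*}
\end{corollary}

\begin{proof}
The first equality follows from Theorem~\ref{Thm:VHC} and the first fact, since $\inv(\pi^{-1}n)=\inv(\pi)$. For the second, group the permutations in Theorem~\ref{Thm:VHC} according to $T_\pi$. Every decreasing tree satisfies $\inv(\mathcal I(\T))=\inv(\mathcal P(\T))+\sum_v|R_v|$. A decreasing labeling of a shape $T$ amounts to an independent choice of shuffle at each vertex, so
\[\sum_{\pi:\,T_\pi=T}q^{\inv(\pi)}=\prod_vq^{|R_v|}\frac{[h_v-1]_q!}{[|L_v|]_q!\,[|R_v|]_q!}=q^{\sum_v|R_v|}\frac{[n-1]_q!}{\prod_v[h_v]_q}.\]
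This is a formula of Bj\"orner and Wachs \cite{BjornerWachs}. The unique $231$-avoiding permutation with $T_\pi=T$ is the in-order reading of the labeling with increasing postorder reading, so it has $\sum_v|R_v|$ inversions.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{Sec:Conclusion}

For a general multiplicative partition weight, Theorem~\ref{Thm:Classification} produces the tree weights $\Omega$ by a recursion that involves cancellation. We do not have a closed form comparable to Theorem~\ref{Thm:Main}. A natural test case is Anshelevich's deformation of cumulants \cite{Anshelevich}, which uses a different crossing statistic from Nica's.

\begin{problem}
Find explicit tree weights $\Omega$ for Anshelevich's $q$-cumulants.
\end{problem}

The proof of Theorem~\ref{Thm:Converse} uses shuffle weights that depend on the actual labels. Hook lengths retain less information; for instance, they do not distinguish a tree from its mirror image.

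\begin{question}
For which families $\mathbf T$ of binary plane trees is there a moment sequence that satisfies \eqref{Eq:IntroHook} for every $\omega$?
\end{question}

Finally, Corollary~\ref{Cor:Fertility} shows that $W_\bq$-cumulants determine the entire distribution of $s(\sigma)$ for a uniformly random permutation $\sigma$. Lee \cite{Lee} proved Defant's conjecture that the number of descents of $s(\sigma)$ is asymptotically normal. Defant also conjectured that the generating polynomial of this statistic has only real roots. Our results do not settle that conjecture, and it would be interesting to know whether the additional variables can help.

\end{document}
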